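\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Weighted Estimates for Rough Multilinear Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the norm of a rough $m$-linear homogeneous singular integral, $m\ge2$, with bounded angular part depends on a multiple $A_{\vec P}$ weight. Let $q_1$ and $q_3$ be the largest and the third largest of $p,p_1',\dots,p_m'$. For all $1<p,p_1,\dots,p_m<\infty$ with $1/p=\sum_i1/p_i$, the norm from $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ to $L^p(v_{\vec w})$ is at most $C[\vec w]_{A_{\vec P}}^{(q_1+q_3)/p}$, and this is sharp in every dimension $n\ge2$. In these dimensions we also find the optimal power when $p=1$ or $p_1=\cdots=p_m$, and the sharp weak type bound when $p\ge\max_ip_i'$.
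\end{abstract}

\section{Introduction and Main Results}

A central question of weighted theory is how the norm of a singular integral grows with the constant of the weight. For multilinear operators the answer is known when the kernel is smooth. Here we answer the question for homogeneous kernels with no angular regularity.

Let $m\ge2$ and let $\Omega\in L^\infty(S^{mn-1})$ have mean zero. Recall that the associated rough singular integral is given on test functions by
\[
T_\Omega(\vec f)(x)=\mathrm{p.v.}\int_{(\bbR^n)^m}\frac{\Omega(\vec y/|\vec y|)}{|\vec y|^{mn}}\prod_{i=1}^mf_i(x-y_i)\,d\vec y .
\]
We use the weights of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}. Throughout, $\vec P=(p_1,\dots,p_m)\in(1,\infty)^m$, $1/p=\sum_i1/p_i$ and $v_{\vec w}=\prod_iw_i^{p/p_i}$. The class $A_{\vec P}$ is defined by the finiteness of
\[
[\vec w]_{A_{\vec P}}=\sup_Q\av{v_{\vec w}}_Q\prod_{i=1}^m\av{w_i^{1-p_i'}}_Q^{p/p_i'},
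\]
where $\av{\cdot}_Q$ is the average over the cube $Q$. We write
\[
q_1\ge q_2\ge\cdots\ge q_{m+1}
\]
for the numbers $p,p_1',\dots,p_m'$ in decreasing order.

For multilinear Calder\'on--Zygmund operators, quantitative estimates were obtained by Dami\'an, Lerner and P\'erez \cite{DLP} and by Li and Sun \cite{LS}. The sharp power of $[\vec w]_{A_{\vec P}}$ is $q_1/p$. This is due to Li, Moen and Sun \cite{LMS} for $p>1$; see \cite{CR,LN} for $p\le1$.

For linear rough operators, Hyt\"onen, Roncal and Tapiola \cite{HRT} proved the bound $[w]_{A_2}^2$ on $L^2(w)$, see also \cite{CCDO}, and conjectured a linear bound. Honz\'ik disproved the conjecture, and Honz\'ik and Lerner \cite{HL} showed that the sharp power is $3/2$. They report that K.~Li obtained this independently.

For $m\ge2$, the boundedness of $T_\Omega$ was established in \cite{GHH,GHHP}. Weighted and sparse bounds can be found in \cite{Ba,CDY,CN,DX,GWX}, and Chen, He and Song \cite{CHS} gave a cubic bound for $\vec P=(2,2)$. To our knowledge, the optimal power had not been identified for any $\vec P$.

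Let $\mathcal N(\tau)$ be the supremum of the norms of
\[
T_\Omega:L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)\to L^p(v_{\vec w})
\]
over $\|\Omega\|_\infty\le1$ and $[\vec w]_{A_{\vec P}}\le\tau$. Our main result says that the cost of roughness is governed by the \emph{third} largest exponent.

\begin{Theorem}\label{thm:main}
Suppose that $p>1$ or, more generally, that $1/q_3<1/q_1+1/q_2$. Then for all $n\ge1$ and $\vec w\in A_{\vec P}$,
\begin{equation}\label{eq:main}
\|T_\Omega(\vec f)\|_{L^p(v_{\vec w})}\le C_{m,n,\vec P}\|\Omega\|_\infty[\vec w]_{A_{\vec P}}^{(q_1+q_3)/p}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)} .
\end{equation}
If $n\ge2$, then $\mathcal N(\tau)\approx\tau^{(q_1+q_3)/p}$ for $\tau\ge1$, and there is a single continuous $\Omega$ for which the power in \eqref{eq:main} cannot be lowered. The same is true for $n=1$ if $m\ge3$ and $q_3=q_4$.
\end{Theorem}

Define $\mathcal N_{\rm weak}$ in the same way, with target $L^{p,\infty}(v_{\vec w})$. For many exponents the weak type bound is no better than the strong one.

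\begin{Theorem}\label{thm:weak}
Let $n\ge2$ and let $q_*$ be the second largest of $p_1',\dots,p_m'$. Then $\mathcal N_{\rm weak}(\tau)\gtrsim\tau^{1+q_*/p}$. If $p\ge\max_ip_i'$, or if $m=2$ and $p_1=p_2>2$, then $\mathcal N_{\rm weak}(\tau)\approx\tau^{(q_1+q_3)/p}$.
\end{Theorem}

For the exponents not covered by Theorem~\ref{thm:main}, a second term enters.

\begin{Theorem}\label{thm:rest}
Let $n\ge2$ and $h:=(1/q_1+1/q_2)^{-1}\ge q_3$. For every $\varepsilon>0$,
\[
\tau^{\max\{q_1+q_3,\,q_2+h\}/p}\lesssim\mathcal N(\tau)\lesssim_\varepsilon\tau^{(q_1+h)/p+\varepsilon}.
\]
So the optimal power, that is, the infimum of the admissible ones, is $(q_1+h)/p$ if $h=q_3$ or $q_1=q_2$.
\end{Theorem}

Thus, for $n\ge2$, the Calder\'on--Zygmund bound fails for every $\vec P$, and the optimal power is $(q_1+q_3)/p$ whenever $p\ge1$. For $p_1=\cdots=p_m=r\in(1,\infty)$ it is
\[
\frac{\max\{r+1,3\}}{r-1}\quad(m=2),\qquad\qquad\max\Big\{1,\frac m{r-1}\Big\}+\frac m{r-1}\quad(m\ge3).
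\]
At the symmetric point $r=m+1$, the analogue of $A_2$, it equals $2$, in contrast with the linear value $3/2$. At $\vec P=(2,2)$ it equals the power $3$ of \cite{CHS}, a result we do not use. We do not determine the optimal power in the remaining cases with $n=1$, or when $h>q_3$ and $q_1>q_2$, which forces $p<1$. The weak type power outside the range of Theorem~\ref{thm:weak} is also left open.

The exponent has the following explanation. If two of the $m+1$ weights involved concentrate near a fine lattice, a rough kernel can act like a positive one over many scales. A third weight can produce the Calder\'on--Zygmund growth at the same time. The best allocation of these roles gives $q_1+q_3$. The main task in the upper bound is to show that nothing more is gained by letting one weight play both roles, which would suggest $q_1+q_2$.

Several ingredients have known ancestors. The decomposition by frequency follows \cite{HRT}. Lemma~\ref{lm:scale} is a multilinear form of Seeger's microlocal argument \cite{Se}. Entropy packing goes back at least to \cite{FKP}, and parallel principal cubes are used as in \cite{Hy}. The examples use lattice sets of Falconer type \cite{Fa}; for the linear counterexamples see \cite{HL}. Section~\ref{sec:pre} contains the tools, and Sections~\ref{sec:main} and~\ref{sec:rest} contain the proofs of the theorems.

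\section{Preliminaries}\label{sec:pre}

Constants $c,C>0$ and implicit constants depend only on $m,n,\vec P$, unless indicated. Indices run over $0,\dots,m$. Put
\[
\sigma_0=v_{\vec w},\quad b_0=1/p,\qquad\sigma_i=w_i^{1-p_i'},\quad b_i=1/p_i'\quad(i\ge1),\qquad a_i=1-b_i.
\]
Then $\sum a_i=1$, $\sum b_i=m$, and
\begin{equation}\label{eq:t}
\prod_i\sigma_i^{b_i}=1,\qquad t:=[\vec w]_{A_{\vec P}}^{1/p}=\sup_Q\prod_i\av{\sigma_i}_Q^{b_i}\ge1 .
\end{equation}
Conversely, any weights $\sigma_i$ with $\prod\sigma_i^{b_i}=1$ arise from some $\vec w$. The $q_i$ are the numbers $1/b_i$ rearranged. We fix two indices at which $1/b_i$ takes the values $q_1,q_2$ and call them \emph{leading}. The others are \emph{minor}. We set $L_i=t^{1/b_i}$ and $L=t^{q_1}$.

We quote two results. Here $\mathcal M(\vec f)(x)=\sup_{Q\ni x}\prod_{i\ge1}\av{|f_i|}_Q$.

\begin{Proposition}[\cite{LMS}]\label{pr:LMS}
The norm of $\mathcal M$ from $\prod_{i\ge1}L^{p_i}(w_i)$ to $L^p(v_{\vec w})$ is $O(t^{q_1})$. If $p>1$, the same holds for a multilinear Calder\'on--Zygmund operator, with a constant depending also on its kernel constants and on one unweighted norm.
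\end{Proposition}

\begin{Proposition}[\cite{N}]\label{pr:N}
Let $\vec P^*\in(1,\infty)^m$ have associated quantities $p^*,b_i^*,t^*$. Suppose that functions $g,f_1,\dots,f_m$ satisfy
\[
\|g\|_{L^{p^*}(v_{\vec w})}\le(t^*)^\beta\prod_{i\ge1}\|f_i\|_{L^{p_i^*}(w_i)}\qquad\text{for all }\vec w\in A_{\vec P^*}.
\]
Then the corresponding inequality holds for every $\vec P$ and $\vec w\in A_{\vec P}$, with constant $C_{\vec P^*,\beta}\,t^{\beta\max_ib_i^*/b_i}$.
\end{Proposition}

The first lemma limits how often a function can concentrate, and how often two functions can separate.

\begin{Lemma}\label{lm:convex}
Let $f,g\ge0$ be bounded on a dyadic cube $G$, and let $D\ge1$ be an integer. Let $R$ run over dyadic subcubes of $G$ with $\av f_R\av g_R>0$. For each $R$, let $U_R$ be a union of disjoint dyadic cubes $J\subset R$ with $\ell(J)\ge2^{-D}\ell(R)$.
\begin{enumerate}
\item[(a)] If $\av f_J\ge\lambda\av f_R$ for all these $J$, where $\lambda\ge e^2$, then
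\[
\sum_R\int_{U_R}f\le\frac{2D}{\log\lambda}\int_Gf\log\frac f{\av f_G}.
\]
\item[(b)] If $\av g_J/\av g_R\ge4\av f_J/\av f_R$ for all these $J$, then
\[
\sum_R\frac{\int_{U_R}g}{\int_Rg}\Big(\int_Rf\int_Rg\Big)^{1/2}\le8D\Big(\int_Gf\int_Gg\Big)^{1/2}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $X_J=(\av f_J,\av g_J)$. For a convex function $\Psi$, put
\[
d_R=\sum_{J\subset R,\ \ell(J)=2^{-D}\ell(R)}|J|\Psi(X_J)-|R|\Psi(X_R)\ge0.
\]
These terms telescope in each residue class of generations modulo $D$, so
\[
\sum_Rd_R\le D\Big(\int_G\Psi(f,g)-|G|\Psi(X_G)\Big).
\]
Let $\Psi_R\ge0$ be $\Psi$ minus its tangent plane at $X_R=(x_R,y_R)$. By Jensen's inequality, $d_R\ge\sum|J|\Psi_R(X_J)$, the sum being over the cubes forming $U_R$. For (a), take $\Psi=x\log x$; then $\Psi_R\ge\frac12x\log\lambda$ when $x\ge\lambda x_R$. For (b), take $\Psi=-\sqrt{xy}$; when $y/y_R\ge4x/x_R$,
\[
\Psi_R=\tfrac12\sqrt{x_Ry_R}\,\big(\sqrt{x/x_R}-\sqrt{y/y_R}\big)^2\ge\tfrac18\sqrt{x_Ry_R}\;y/y_R.\qedhere
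\]
\end{proof}

Next let $p>1$, and put $p_0=p'$ and $w_0=v_{\vec w}^{1-p'}$. Then $a_i=1/p_i>0$ for all $i$. Fix $1<s<\min_ip_i$ and functions with $\|f_i\|_{L^{p_i}(w_i)}=\|f_i/\sigma_i\|_{L^{p_i}(\sigma_i)}=1$. Define
\[
A_i(Q)=\Big(\frac1{\sigma_i(Q)}\int_Q\Big|\frac{f_i}{\sigma_i}\Big|^s\sigma_i\Big)^{1/s},\quad\nu_i(Q)=A_i(Q)\sigma_i(Q),\quad e_i(Q)=A_i(Q)^{p_i}\sigma_i(Q).
\]
By H\"older's inequality, $\int_Q|f_i|\le\nu_i(Q)$ and $\nu_i$ is superadditive.

By \eqref{eq:t} and Jensen's inequality, $\av{\sigma_i}_Q\exp(-\av{\log\sigma_i}_Q)\le L_i$. Hence $\sigma_i$ satisfies the reverse H\"older inequality with exponent $1+c/L_i$ and constant $2$, see \cite{HP}. For $1<r<s$,
\[
\av{|f_i|^r}_Q\le\av{|f_i/\sigma_i|^s\sigma_i}_Q^{r/s}\,\av{\sigma_i^{r(s-1)/(s-r)}}_Q^{1-r/s}.
\]
So $|Q|\av{|f_i|^r}_Q^{1/r}\le2\nu_i(Q)$ for some $r$ with $r'\approx L_i$. The inequalities of Jensen and H\"older now give
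\begin{align}
\int_Q|f_i|\log\frac{|f_i|}{\av{|f_i|}_Q}&\lesssim L_i\,\nu_i(Q),\label{eq:ent}\\
\int_U|f_i|&\lesssim(|U|/|Q|)^{c/L_i}\nu_i(Q),\qquad U\subset Q.\label{eq:small}
\end{align}

A family $\mathcal S$ in a dyadic lattice is \emph{sparse} if there are disjoint sets $E(Q)\subset Q$, $Q\in\mathcal S$, with $|E(Q)|\ge|Q|/2$. Part (i) of the next lemma is the argument of \cite{LMS}.

\begin{Lemma}\label{lm:sum}
Let $p>1$, let $\mathcal S$ be finite and sparse, and let $0\le\Theta_Q\le\zeta B$, where $\zeta,B>0$. Put
\[
\Sigma=\sum_{Q\in\mathcal S}\Theta_Q|Q|^{-m}\prod_i\nu_i(Q).
\]
Let $j,k$ be the leading indices and $a=a_j+a_k<1$.
\begin{enumerate}
\item[(i)] We have $\Sigma\lesssim\zeta B\,t^{q_1}$.
\item[(ii)] If $\sum_{Q\subset G}\Theta_Q\nu_i(Q)\le B_i\nu_i(G)$ for $i=j,k$ and all $G\in\mathcal S$, then
\[
\Sigma\lesssim t^{q_3}\zeta^{1-a}B\,(B_j/B)^{a_j}(B_k/B)^{a_k}.
\]
\item[(iii)] If moreover $\sum_{Q\subset G}\Theta_Q\sqrt{\nu_j(Q)\nu_k(Q)}\le B\sqrt{\nu_j(G)\nu_k(G)}$ for all $G\in\mathcal S$, then
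\[
\Sigma\lesssim t^{q_3}\zeta^{1-a}B\,\big((B_j/B)^{a_j}+(B_k/B)^{a_k}\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We often omit the argument $Q$. By \eqref{eq:t}, $|Q|^{-m}\prod\nu_i\le t\prod e_i^{a_i}$. Put $\eta_i=\sigma_i(E(Q))/\sigma_i(Q)\le1$. Since $|E(Q)|^m\le\prod\sigma_i(E(Q))^{b_i}$, we have $\prod\eta_i^{-b_i}\le2^mt$. As $a_i/b_i=1/b_i-1$, it follows that
\[
\prod_i\eta_i^{-a_i}\lesssim t^{q_1-1},\qquad\prod_{i\ne j,k}\eta_i^{-a_i}\lesssim t^{q_3-1}.
\]
The dyadic maximal theorem in $L^{p_i/s}(\sigma_i)$ gives $\sum_Q\eta_ie_i\lesssim1$. H\"older's inequality now yields (i), and also
\[
\Sigma\lesssim t^{q_3}(\zeta B)^{1-a}Y^a,\qquad Y=\sum_Q\Theta_Qe_j^\alpha e_k^{1-\alpha},\quad\alpha=a_j/a.
\]

Form principal cubes $\mathcal G_i\subset\mathcal S$ as follows. Start with the maximal cubes, and below a chosen $G$ choose the maximal $Q$ with $A_i(Q)>2A_i(G)$. These cover at most half of $\sigma_i(G)$, so the maximal theorem gives $\sum_{G\in\mathcal G_i}e_i(G)\lesssim1$. Let $\Gamma_iQ$ be the smallest principal cube containing $Q$. Then $A_i(Q)\le2A_i(\Gamma_iQ)$, and the hypothesis of (ii) gives
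\begin{equation}\label{eq:carl}
\sum_Q\Theta_QA_i(\Gamma_iQ)^{p_i-1}\nu_i(Q)\le B_i\sum_{G\in\mathcal G_i}e_i(G)\lesssim B_i,\qquad i=j,k.
\end{equation}
Hence $Y\lesssim B_j^\alpha B_k^{1-\alpha}$, which proves (ii).

For (iii), fix $G\in\mathcal G_j$ and let $\mathcal F=\{Q:\Gamma_jQ=G\subset\Gamma_kQ\}$. On $\mathcal F$ we have $\Gamma_kQ=\Gamma_kG$. Given $\lambda>0$, let $Q^*$ run over the maximal cubes of $\mathcal F$ with $\nu_j>\lambda\nu_k$. Then
\[
\sum_{Q\in\mathcal F,\ \nu_j>\lambda\nu_k}\Theta_Q\nu_k\le\frac B{\sqrt\lambda}\sum_{Q^*}\sqrt{\nu_j(Q^*)\nu_k(Q^*)}\le\frac B\lambda\sum_{Q^*}\nu_j(Q^*)\le\frac B\lambda\nu_j(G).
\]
This is a weak $L^1$ bound for $\nu_j/\nu_k$ with respect to the masses $\Theta_Q\nu_k(Q)$. By Kolmogorov's inequality,
\[
\sum_{\mathcal F}\Theta_Q\nu_j^\alpha\nu_k^{1-\alpha}\lesssim(B\nu_j(G))^\alpha\Big(\sum_{\mathcal F}\Theta_Q\nu_k\Big)^{1-\alpha}.
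\]
Multiply by $A_j(G)^{(p_j-1)\alpha}A_k(\Gamma_kG)^{(p_k-1)(1-\alpha)}$ and sum over $G$, using H\"older's inequality and \eqref{eq:carl}. The cubes with $\Gamma_jQ\subset\Gamma_kQ$ thus contribute $O(B^\alpha B_k^{1-\alpha})$ to $Y$. By symmetry, the others contribute $O(B_j^\alpha B^{1-\alpha})$.
\end{proof}

The last lemma is where homogeneity enters. It gives decay even when one function is controlled only on average at a coarse scale. On $(\bbR^n)^{m+1}$ write $\mathsf D=\sum_i\nabla_{x_i}$ and $\mathsf E=\sum_ix_i\cdot\nabla_{x_i}$, in the sense of distributions.

\begin{Lemma}\label{lm:scale}
Let $\mathcal K$ be supported in $\{\max_i|x_i|\le C_0\}$, with $|\mathcal K|+|\mathsf D\mathcal K|+|\mathsf E\mathcal K|\le C_0$. Let $0<\rho\le\delta\le1$, and let $\mu>0$ have average at most $1$ on every cube of side $\delta$. Suppose that
\[
\int|F_0|^2\mu^{-1}\le1,\qquad\|F_i\|_2+\rho\|\nabla F_i\|_2\le1\quad(1\le i\le m),
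\]
and that $F_1=\rho\,\partial G$, where $\partial$ is a first order partial derivative and $\|G\|_2\le1$. Then
\[
\Big|\int\mathcal K(\vec x)\prod_{i=0}^mF_i(x_i)\,d\vec x\Big|\lesssim_{C_0}\delta^{1/18}.
\]
\end{Lemma}

\begin{proof}
We may take $\mathcal K$ real. Put $\eta=\delta^{1/18}$ and $r=\rho^{1/2}\le\eta^9$. Fix a real $g\in C_c^\infty(B(0,1))$ with $\|g\|_2=1$, and let
\[
\mathcal Wf(x,\xi)=r^{-n/2}\int f(y)\,g\Big(\frac{y-x}r\Big)e^{-2\pi iy\cdot\xi}dy .
\]
This is an isometry into $L^2(dx\,d\xi)$, and it stays bounded if $g$ is replaced by another $L^2$ window. We also write $\mathcal W$ for its $m$-th tensor power, with variables $X=(x_1,\dots,x_m)$ and $\Xi=(\xi_1,\dots,\xi_m)$.

Let $F=F_1\otimes\cdots\otimes F_m$ and $\mathcal K_z=\mathcal K(z,\cdot)$, so that $\|\mathcal K_z\|_2\lesssim1$. By Cauchy--Schwarz it suffices to show that
\[
z\mapsto\int|\mathcal W\mathcal K_z|\,|\mathcal WF|\,dX\,d\Xi
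\]
has norm $O(\eta)$ in $L^2(\mu)$. Only $|z|,|x_i|\le C_0+1$ matter, and $\mu$ has bounded mass there. We split the integral into four regions and use Cauchy--Schwarz in each.

\emph{Step 1.} Integration by parts gives $\||\xi|\mathcal WF_i\|_2\lesssim1/\rho$ for $i\ge1$, and
\[
\|1_{\{|\xi|<\eta/\rho\}}\mathcal WF_1\|_2\lesssim\eta+\rho/r\lesssim\eta.
\]
So we may restrict the integral to $Z=\{|\Xi|\le(\eta\rho)^{-1},\ |\xi_1|\ge\eta/\rho\}$.

\emph{Step 2.} The function $\sum_{i\ge1}(x_i-x_0)\cdot\nabla_{x_i}\mathcal K=\mathsf E\mathcal K-x_0\cdot\mathsf D\mathcal K$ is bounded. Set $x_0=z$, apply $\mathcal W$ and integrate by parts. The divergence of the vector field and the derivatives of the window give terms of norm $O(1/r)$. The derivative of the exponential gives a constant multiple of the factor $\sum(y_i-z)\cdot\xi_i$. Replacing $y_i$ by $x_i$ in this factor costs $O(r/(\eta\rho))$ in $L^2(Z)$. Hence, with $\Phi_z=\rho\sum_{i\ge1}(x_i-z)\cdot\xi_i$,
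\[
\|\Phi_z\mathcal W\mathcal K_z\|_{L^2(Z)}\lesssim r/\eta\le\eta^8 .
\]
Thus the region $|\Phi_z|>\eta^7$ contributes $O(\eta)$.

\emph{Step 3.} Suppose that $\rho|\sum\xi_i|\ge\eta^5$. The points $z$ with $|\Phi_z|\le\eta^7$ then lie in a slab of width $2\eta^2\ge\delta$, so their $\mu$-measure is $O(\eta^2)$. By Fubini's theorem with respect to $|\mathcal WF|^2dX\,d\Xi$ and $\mu$, this region contributes $O(\eta)$ in $L^2(\mu)$.

\emph{Step 4.} In the remaining region,
\[
\Big|\sum_{i\ge1}\Pi(x_i,\xi_i)\Big|\lesssim\eta^5,\qquad\Pi(x,\xi)=\rho\,(\xi,x\cdot\xi)\in\bbR^{n+1}.
\]
Divide $\bbR^{n+1}$ into cells of side $\eta^5$. Call a cell heavy if the integral of $|\mathcal WF_1|^2$ over its preimage under $\Pi$ exceeds $\eta^2$. There are at most $\eta^{-2}$ heavy cells.

Once $(x_i,\xi_i)_{i\ge2}$ are fixed, $\Pi(x_1,\xi_1)$ lies in one of $O(1)$ cells. So $\mathcal WF$ has norm $O(\eta)$ on the part of the region where this cell is not heavy.

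Since $\rho|\xi_1|\ge\eta$, each heavy cell confines $x_1$ to a slab of width $O(\eta^4)$. By Plancherel's theorem in $\Xi$ and the boundedness of $\mathcal K$, the squared norm of $\mathcal W\mathcal K_z$ over these slabs is $O(\eta^{-2}(\eta^4+r))=O(\eta^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Until the end of Subsection~\ref{ss:I4} we assume $p>1$, so that $q_3>1$. Let $\|\Omega\|_\infty\le1$, and let $f_0,\dots,f_m$ be bounded and compactly supported, with $\|f_i\|_{L^{p_i}(w_i)}=1$.

Take a smooth $\psi$ supported in $[1/16,1/4]$ with $\sum_{\ell\in2^\bbZ}\psi(\cdot/\ell)=1$ on $(0,\infty)$. With $y_i=x_0-x_i$, put
\[
\mathcal K_\ell(\vec x)=\psi(|\vec y|/\ell)\frac{\Omega(\vec y/|\vec y|)}{|\vec y|^{mn}},\qquad\Lambda=\sum_\ell\int\mathcal K_\ell(\vec x)\prod_if_i(x_i)\,d\vec x,
\]
where $\ell$ runs over a finite subset of $2^\bbZ$. We shall prove, uniformly in this subset, that
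\begin{equation}\label{eq:goal}
|\Lambda|\lesssim t^{q_1+q_3}.
\end{equation}

\medskip\noindent\textbf{Smoothing.}
Fix an even smooth $\varphi$ of integral $1$, supported in $(-1/8,1/8)^n$, and write $\varphi_\rho=\rho^{-n}\varphi(\cdot/\rho)$. For $d\ge0$, define $\Lambda^d$ by replacing each $f_i$ in the $\ell$-th term of $\Lambda$ by $\varphi_\rho*f_i$, where $\rho=2^{-d}\ell$. Then $\Lambda^d\to\Lambda$ as $d\to\infty$.

The moments of $\varphi_{1/2}-\varphi$ of order $0$ and $1$ vanish. So it is a sum of second derivatives of smooth functions supported in the same cube. Telescope the tensor product, and rewrite one of the two derivatives by means of $\nabla_{x_i}=\mathsf D-\sum_{l\ne i}\nabla_{x_l}$. This gives
\begin{equation}\label{eq:id}
\varphi_{1/2}^{\otimes(m+1)}-\varphi^{\otimes(m+1)}=\sum_{\vec\phi}\phi^0\otimes\cdots\otimes\phi^m+\mathsf D\cdot\Psi .
\end{equation}
Here the sum is finite, all functions are smooth and supported in that cube in each variable, and \emph{two entries of each $\vec\phi$ are partial derivatives} of such functions. The last term does not contribute to $\Lambda^{d+1}-\Lambda^d$, since $\mathsf D\mathcal K_\ell=0$.

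We have $|\int\mathcal K_\ell\prod F_i|\lesssim\int\prod MF_i$, where $M$ is the Hardy--Littlewood maximal operator. By Cauchy--Schwarz in $\ell$ and the Fefferman--Stein and Littlewood--Paley inequalities, the forms $\Lambda^{d+1}-\Lambda^d$ are therefore uniformly bounded on $L^{m+1}\times\cdots\times L^{m+1}$. So is $\Lambda^0$, which is given by a Coifman--Meyer multiplier because $\Omega$ has mean zero. Thus $\Lambda^S$ has unweighted norm $O(S)$ for $S\ge1$.

The $\ell$-th kernel of $\Lambda^S$ is supported in $|\vec y|\lesssim\ell$, has size $O(\ell^{-mn})$ and has gradient $O(2^S\ell^{-mn-1})$. So for $0<\gamma<1$, the form $2^{-\gamma S}\Lambda^S$ is of Calder\'on--Zygmund type with H\"older exponent $\gamma$, uniformly in $S$. Proposition~\ref{pr:LMS} gives
\begin{equation}\label{eq:low}
|\Lambda^S|\lesssim_\gamma2^{\gamma S}t^{q_1}.
\end{equation}

\medskip\noindent\textbf{Localization.}
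Put $\epsilon=1/(36(m+1))$. From now on $S,S',H,D$ denote powers of two, with $S<S'$ and $2^{\epsilon S}\ge4e^2$. We estimate $\Lambda^{S'}-\Lambda^S$.

For a standard dyadic cube $I$ of side $\ell$, let $R=3I$ and $\mathcal K_R=\chi_I(x_0)\mathcal K_\ell$. Here $\{\chi_I\}_{\ell(I)=\ell}$ is a smooth partition of unity, made of translates and dilates of one function, with $\chi_I$ supported in $\frac32I$. Put
\[
\Lambda_{R,d}(\vec f)=\sum_{\vec\phi}\int\mathcal K_R(\vec x)\prod_i(\phi^i_\rho*f_i)(x_i)\,d\vec x,\qquad\Lambda_R=\sum_{S\le d<S'}\Lambda_{R,d},
\]
again with $\rho=2^{-d}\ell$. Then $\Lambda^{S'}-\Lambda^S=\sum_R\Lambda_R(\vec f)$. We have $|\mathcal K_R|+\ell|\mathsf D\mathcal K_R|\lesssim|R|^{-m}$. So by \eqref{eq:id} the kernels of the forms $\Lambda_{R,d}$ telescope, up to errors $O(2^{-d}|R|^{-m})$. Hence
\begin{equation}\label{eq:size}
\Lambda_R\text{ has a kernel of size }O(|R|^{-m})\text{ supported in }R^{m+1}.
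\end{equation}
The cubes $3I$ lie in $3^n$ dyadic lattices \cite{LN}. We fix one of them, and ``dyadic'' now refers to it. Let $\mathcal R$ be the finite family of our cubes $R$ in this lattice on which all $\av{|f_i|}_R$ are positive.

\medskip\noindent\textbf{Stopping cubes.}
Start with the maximal cubes of $\mathcal R$. For a selected cube $Q$, put $\lambda_i=2(m+1)\av{|f_i|}_Q$. Select the family $\mathrm{ch}(Q)$ of maximal dyadic $P\subset Q$ such that $\av{|f_i|}_P>\lambda_i$ for some $i$, and continue. Let $\mathcal R(Q)$ consist of the $R\in\mathcal R$ for which $Q$ is the smallest selected cube containing $R$. The cubes $Q$ with $\mathcal R(Q)\ne\emptyset$ form a finite sparse family $\mathcal S$. For $R\in\mathcal R(Q)$ the numbers $\lambda_i$ are always those of $Q$, so $\av{|f_i|}_R\le\lambda_i$.

Define the concentration sets
\[
E_i(H,D)=\bigcup\big\{J\subset R\text{ dyadic}:\ \ell(J)\ge2^{-D}\ell(R),\ \av{|f_i|}_J>2^{\epsilon H}\lambda_i\big\},
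\]
with the dependence on $R$ suppressed. They decrease in $H$ and increase in $D$, and
\begin{equation}\label{eq:child}
E_i(H,D)\subset\bigcup\{P\in\mathrm{ch}(Q):P\subsetneq R,\ \ell(P)\ge2^{-D}\ell(R)\}.
\end{equation}
Call $\vec x\in R^{m+1}$ \emph{good} if for every $D\in[2S,S']$ there are an index $k$ and $H\in[S,D]$ such that
\begin{equation}\label{eq:good}
x_k\notin E_k(H,H),\qquad x_i\notin E_i(H,D)\quad\text{for all }i\ne k.
\end{equation}
Otherwise call it \emph{bad}.

Suppose that the condition fails for some $D$. Trying $H=D$, we find $k$ with $x_k\in E_k(D,D)$. Let $H\in[S,D]$ be least with $x_k\in E_k(H,H)$. Either $H=S$, or the failure of \eqref{eq:good} at $H/2$ gives $j\ne k$ with
\[
x_j\in E_j(H/2,D),\qquad x_k\in E_k(H,H)\cap E_k(D,D).
\]
For $E\subset R$ and coefficients $\omega=(\omega_R)$, write
\[
\theta_i(E)=\frac1{\lambda_i|R|}\int_E|f_i|\le1,\qquad\Sigma(\omega)=\sum_{R\in\mathcal R}\omega_R|R|\prod_i\lambda_i .
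\]
Using \eqref{eq:size} on the bad points, we obtain
\[
\sum_{R\in\mathcal R}|\Lambda_R(\vec f)|\lesssim I_1+I_2+I_3+I_4.
\]
Here $I_1$ is the same sum with each kernel restricted to the good points, and
\begin{align*}
I_2&=\sum_{k,H:\ H=S,\text{ or }H\le t,\text{ or }k\text{ minor}}\Sigma\big(\theta_k(E_k(H,H))\big),\\
I_3&=\sum_{j\text{ minor},\ k\ne j}\ \sum_{H>S}\Sigma\big(\theta_j(E_j(H/2,S'))\,\theta_k(E_k(H,H))\big),\\
I_4&=\sum_{j\ne k\text{ leading}}\ \sum_{\max\{S,t\}<H\le D}\Sigma\big(\theta_j(E_j(H/2,D))\,\theta_k(E_k(H,H)\cap E_k(D,D))\big),
\end{align*}
where always $H,D\in[S,S']$.

\subsection{Estimate of $I_1$}

We claim that
\begin{equation}\label{eq:I1}
I_1\lesssim(S')^{2m+4}\,2^{-S/72}\,t^{q_1}.
\end{equation}
Fix $R\in\mathcal R(Q)$. The sets $E_i(H,D)$, $S\le H,D\le S'$, cut $R$ into atoms. By monotonicity, an atom is described by a monotone path in a square grid of size $\log_2(2S'/S)$. So there are at most $(S')^2$ atoms for each $i$. The good set is a union of products $\mathcal A_0\times\cdots\times\mathcal A_m$ of atoms. Fix one, and put $u_i=f_i1_{\mathcal A_i}/\lambda_i$.

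Let $f_i/\lambda_i=g_i+\sum_{P\in\mathrm{ch}(Q)}h_{i,P}$ be the Calder\'on--Zygmund decomposition on $Q$. Thus $|g_i|\lesssim1$, $\int h_{i,P}=0$ and $\|h_{i,P}\|_1\lesssim|P|$. With $\Delta_J$ the martingale differences, put
\[
o_J=\sum_i\|\Delta_Jg_i\|_2^2+|J|1_{\{J\in\mathrm{ch}(Q)\}},\qquad\beta_R=\frac1{|R|}\sum_{J\subset R}\min\Big\{1,\frac{2^{S'}\ell(J)}{\ell(R)}\Big\}o_J .
\]
Since $\sum_{J\subset Q}o_J\lesssim|Q|$, we have $\sum_{R\in\mathcal R(Q)}\beta_R|R|\lesssim S'|Q|$. It is therefore enough to prove that
\begin{equation}\label{eq:atom}
|\Lambda_{R,d}(\vec u)|\lesssim2^{-S/72}\beta_R|R|,\qquad S\le d<S'.
\end{equation}
Indeed, \eqref{eq:I1} then follows by summing over $d$, the atoms and $R$, and applying Lemma~\ref{lm:sum}(i) with $\Theta_Q=1$.

Rescale so that $R=3[0,1)^n$ and $\rho=2^{-d}$. Put
\[
\mu_i=1+\rho^{-n}1_{[-\rho,\rho]^n}*|u_i|.
\]
Let $\phi$ be any fixed smooth function supported in $[-1,1]^n$. Then $|\phi_\rho*u_i|\lesssim\mu_i$ and $\|u_i\|_1\lesssim1$. This gives the first of the bounds
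\begin{equation}\label{eq:L2}
\int\frac{|\phi_\rho*u_i|^2}{\mu_i}\lesssim1,\qquad\int\frac{|\phi_\rho*\tilde u_i|^2}{\mu_i}\lesssim\beta_R .
\end{equation}
In the second, $\tilde u_i=u_i-z_i1_R$ with a constant $z_i=O(1)$, which we now choose.

Let $Z$ be the set on the right of \eqref{eq:child} with $D=S'$. All of $R\setminus Z$ lies in one atom. So on $R$ we have $u_i=\iota f_i/\lambda_i+O(|f_i|1_Z/\lambda_i)$, with $\iota\in\{0,1\}$. Take $z_i=\iota\av{g_i}_R$ and write
\[
\phi_\rho*\tilde u_i=U+V,\qquad U=\iota\,\phi_\rho*\sum_{J\subset R}\Delta_Jg_i .
\]
On functions with mean zero on each dyadic cube of side $l\le\rho$, convolution with $\phi_\rho$ has norm $O(l/\rho)$ in $L^1$ and in $L^2$. Hence
\[
\|V\|_1\lesssim|Z|+\sum_{P\in\mathrm{ch}(Q),\,P\subset R}|P|\min\{1,\ell(P)/\rho\}\lesssim\beta_R.
\]
Also $\|U\|_2^2\lesssim\beta_R$, by orthogonality for $\ell(J)\ge\rho$ and by Cauchy--Schwarz over the generations for $\ell(J)<\rho$. Finally, $|U+V|\lesssim\mu_i$ and $\mu_i\ge1$ imply $|U+V|^2/\mu_i\lesssim|U|^2+|V|$. This proves \eqref{eq:L2}.

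Choose $D$ with $D/2\le d<D$, and then $k,H$ as in \eqref{eq:good}. For $i\ne k$, the averages of $|u_i|$ on dyadic cubes of side $2^{-D}\ell(R)$ are at most $2^{\epsilon H}$. So $\mu_i\lesssim2^{\epsilon H}$ everywhere. The averages of $|u_k|$ on dyadic cubes of side $2^{-H}\ell(R)$ obey the same bound. So $\mu_k$ has averages $O(2^{\epsilon H})$ on all cubes of side $\delta=2^{-H/2}\ge\rho$.

Fix $\vec\phi$. In the two entries where $\phi^i$ is a derivative, replacing $u_i$ by $\tilde u_i$ does not change $\phi^i_\rho*u_i$ on the support of $\mathcal K_R$. At least one of these entries is different from $k$. We apply Lemma~\ref{lm:scale} with that entry in the role of $1$, with $k$ in the role of $0$, and with $\mu=c2^{-\epsilon H}\mu_k$. The hypotheses on the kernel are symmetric in the variables, and $\mathcal K_R$ satisfies them by homogeneity. All the required norms, including that of $G$, are controlled by \eqref{eq:L2}. We obtain
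\[
|\Lambda_{R,d}(\vec u)|\lesssim2^{-H/36}\,2^{(m+1)\epsilon H/2}\beta_R=2^{-H/72}\beta_R,
\]
which proves \eqref{eq:atom}.

\subsection{Estimates of $I_2$ and $I_3$}

Up to a constant factor, $\Sigma(\omega)$ is the sum in Lemma~\ref{lm:sum} with
\begin{equation}\label{eq:Theta}
\Theta_Q=\frac1{|Q|}\sum_{R\in\mathcal R(Q)}\omega_R|R|\cdot\prod_i\frac{\int_Q|f_i|}{\nu_i(Q)}.
\end{equation}
Each factor in the last product is at most $1$. We need two bounds:
\begin{align}
\omega_R\le\theta_k(E_k(H,H)\cap E_k(D,D))&\ \Longrightarrow\ \Theta_Q\lesssim H2^{-cD/L_k},\label{eq:sup1}\\
\omega_R\le\theta_j(E_j(H/2,S'))\,\theta_k(E_k(H,H))&\ \Longrightarrow\ \Theta_Q\lesssim H2^{-cH/L_j}.\label{eq:sup2}
\end{align}
Let $U_i(H)$ be the union of all dyadic $J\subset Q$ with $\av{|f_i|}_J>2^{\epsilon H}\lambda_i$. It contains every $E_i(H,D)$ and has measure at most $2^{-\epsilon H}|Q|$. By \eqref{eq:small},
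\[
\int_{U_i(H)}|f_i|\lesssim2^{-cH/L_i}\nu_i(Q).
\]
By \eqref{eq:child}, a point lies in $E_k(H,H)$ for at most $H$ cubes $R\in\mathcal R(Q)$. So in the first case $\sum\omega_R|R|\le H\lambda_k^{-1}\int_{U_k(D)}|f_k|$, and \eqref{eq:sup1} follows.

The same count gives the Carleson condition
\[
\sum_{R\in\mathcal R(Q),\,R\subset R_0}\theta_k(E_k(H,H))|R|\le H|R_0|,\qquad R_0\in\mathcal R(Q).
\]
In the second case, use $\theta_j\le\theta_j^{1/2}$, the Carleson embedding and Kolmogorov's inequality:
\[
\sum_{R\in\mathcal R(Q)}\omega_R|R|\le H\int_Q\Big(\frac{M(f_j1_{U_j(H/2)})}{\lambda_j}\Big)^{1/2}\lesssim H|Q|\Big(\frac{2^{-cH/L_j}\nu_j(Q)}{\int_Q|f_j|}\Big)^{1/2}.
\]
This gives \eqref{eq:sup2}.

Now $\sum_HH2^{-cH/L_i}\lesssim L_i$, and $L_i\le t^{q_3}$ for minor $i$. By Lemma~\ref{lm:sum}(i), \eqref{eq:sup1} with $D=H$, and \eqref{eq:sup2},
\begin{equation}\label{eq:I23}
I_2+I_3\lesssim(S+t^{q_3})\,t^{q_1}.
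\end{equation}

\subsection{Estimate of $I_4$}\label{ss:I4}

We show that
\begin{equation}\label{eq:I4}
I_4\lesssim t^{q_1+q_3}\qquad\text{if }\log S'\lesssim\log(2t).
\end{equation}
Fix $j,k,H,D$, and let $\omega$ be the corresponding coefficients. Split $E_k(H,H)=E'\cup E''$, where $E'$ is the union of those maximal cubes $J$ in the definition of $E_k(H,H)$ for which
\[
\frac{\av{|f_k|}_J}{\av{|f_k|}_R}\ge4\,\frac{\av{|f_j|}_J}{\av{|f_j|}_R}.
\]
Accordingly $\omega=\omega'+\omega''$. By \eqref{eq:sup1} and $L_k\le L$, both parts satisfy $\Theta_Q\le\zeta B$ with $B=CH$ and $\zeta=2^{-cD/L}$.

By \eqref{eq:Theta}, $\Theta_Q\nu_i(Q)\le\sum_{R\in\mathcal R(Q)}\omega_R|R|\lambda_i$. Moreover,
\[
\omega_R|R|\lambda_k\le\int_{E_k(H,H)}|f_k|,\qquad\omega_R|R|\lambda_j\le\int_{E_j(H/2,D)}|f_j|.
\]
So Lemma~\ref{lm:convex}(a) and \eqref{eq:ent} show that both parts satisfy the hypothesis of Lemma~\ref{lm:sum}(ii) with
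\[
B_k=CL_k,\qquad B_j=CDL_j/H.
\]

For $\omega''$ there is a better constant $B_j$. The cubes forming $E''$ satisfy $\av{|f_j|}_J\ge2^{\epsilon H-2}\av{|f_j|}_R$ and $\ell(J)\ge2^{-H}\ell(R)$, and
\[
\omega''_R|R|\lambda_j\le\int_R|f_j|\cdot\frac{\int_{E''}|f_k|}{\int_R|f_k|}\le4\int_{E''}|f_j|.
\]
Lemma~\ref{lm:convex}(a) now allows $B_j=CL_j$.

For $\omega'$, we use \eqref{eq:Theta} and $\av{|f_i|}_R\le\lambda_i$ to get
\[
\Theta_Q\sqrt{\nu_j(Q)\nu_k(Q)}\le\sum_{R\in\mathcal R(Q)}\omega'_R|R|\sqrt{\lambda_j\lambda_k}\le\sum_{R\in\mathcal R(Q)}\frac{\int_{E'}|f_k|}{\int_R|f_k|}\Big(\int_R|f_j|\int_R|f_k|\Big)^{1/2}.
\]
By Lemma~\ref{lm:convex}(b), the hypothesis of Lemma~\ref{lm:sum}(iii) holds with $B=CH$.

Apply part (ii) to $\omega''$ and part (iii) to $\omega'$. Since $a=a_j+a_k<1$,
\[
\Sigma(\omega)\lesssim t^{q_3}\,2^{-cD/L}\Big(H^{1-a}L^a+H^{1-a_k}L^{a_k}+H^{1-2a_j}(DL_j)^{a_j}\Big).
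\]
We sum first over $H\le D$ and then over $D$. The first two terms give $O(t^{q_3}L)$. So does the third if $a_j<1/2$.

Suppose that $a_j\ge1/2$. Then $a_k<1/2$, so $1/b_k<2$. By \eqref{eq:sup1}, the last estimate also holds with $2^{-cD/L_k}$ in place of $2^{-cD/L}$. There are $O(\log(2t))$ values of $H$, and each exceeds $t$. Since $tL_j^{a_j}=L_j$, the third term sums to at most
\[
Ct^{q_3}\log(2t)\,t^{1-2a_j}(L_kL_j)^{a_j}=Ct^{q_3}L_j\log(2t)\,t^{-(2-1/b_k)a_j}\lesssim t^{q_3}L.
\]
This proves \eqref{eq:I4}.

\subsection{Conclusion of the upper bound}

Let $S_0$ be the least power of two above $C_1\log_2(2t)$, and let $S_1$ be the least one above $2S_0L^2$. We fix $C_1$ so large that $2^{\epsilon S_0}\ge4e^2$ and $S_1^{2m+4}2^{-S_0/72}\lesssim1$. Write
\[
\Lambda=\Lambda^{S_0}+(\Lambda^{S_1}-\Lambda^{S_0})+\sum_{S\ge S_1}(\Lambda^{2S}-\Lambda^S).
\]
The first term is $O(t^{q_1+1})$ by \eqref{eq:low} with $\gamma=1/(2C_1)$. The second is $O(t^{q_1+q_3})$ by \eqref{eq:I1}, \eqref{eq:I23} and \eqref{eq:I4}.

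When $S'=2S$, every bad point has $x_k\in E_k(2S,2S)$ for some $k$. So \eqref{eq:I1}, \eqref{eq:sup1} and Lemma~\ref{lm:sum}(i) bound the last sum by
\[
Ct^{q_1}\sum_{S\ge S_1}\big(S^{2m+4}2^{-S/72}+S2^{-cS/L}\big)\lesssim t^{q_1}.
\]
This proves \eqref{eq:goal}. As the set of scales increases to $2^\bbZ$, $\Lambda$ tends to $\int T_\Omega(\vec f)f_0$ for test functions. By the unweighted case of \eqref{eq:goal}, it does so for bounded compactly supported functions too. Duality and density give \eqref{eq:main} for $p>1$.

Now let $\vec P$ be arbitrary, and choose $y$ with
\begin{equation}\label{eq:y}
1/q_2\le y\le1/q_3,\qquad y<1/q_1+1/q_2 .
\end{equation}
Put $b_i^*=\kappa\min\{b_i,y\}$, where $\kappa=m/(1/q_1+1/q_2+(m-1)y)$. Then $\sum b_i^*=m$ and $0<b_i^*\le\kappa y<1$. So these numbers belong to a tuple $\vec P^*$ with $p^*>1$. For this tuple $q_1^*+q_3^*=(q_1+1/y)/\kappa$, and $\max_ib_i^*/b_i=\kappa$. Proposition~\ref{pr:N} gives
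\begin{equation}\label{eq:extra}
\mathcal N(\tau)\lesssim_y\tau^{(q_1+1/y)/p}.
\end{equation}
If $1/q_3<1/q_1+1/q_2$, we may take $y=1/q_3$, and \eqref{eq:main} follows.

\subsection{Sharpness}

In this subsection $\vec P$ is arbitrary. Let $\mathcal I\subset\{0,\dots,m\}$ have two elements if $n\ge2$ and three if $n=1$, and let $u\notin\mathcal I$ be another index. Given large integers $K,N$, we consider two settings:
\begin{enumerate}
\item[(A)] $\mathcal I'=\{u\}$ and $M_*=2^N$;
\item[(B)] $\mathcal I'=\mathcal I$, $u=0$ and $M_*=(5\cdot2^N)^K$.
\end{enumerate}
Setting (B) is needed only in Section~\ref{sec:rest}.

\begin{Lemma}\label{lm:ex}
In either setting there are a weight $\vec w$ and a smooth $\Omega$ of mean zero, with $|\Omega|\le1$, such that
\begin{align}
t&\lesssim K^{\sum_{i\in\mathcal I'}b_i}+\max_{i\in\mathcal I}(\log M_*)^{b_i},\label{eq:ext}\\
\|T_\Omega\|&\ge cNK^{|\mathcal I'|}-CM_*^{-1}NKt^{q_1}.\label{eq:exT}
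\end{align}
In setting (A) with $u=0$, \eqref{eq:exT} holds for the weak type norm.
\end{Lemma}

\begin{proof}
\emph{The weights.} Let $\ell_g=(5\cdot2^N)^{-g}$ and $\mathcal U_0=\{[0,1)^n\}$. For $0\le g<K$, divide each cube of $\mathcal U_g$ into $2^{Nn}$ equal \emph{cells}, and each cell into $5^n$ \emph{boxes} of side $\ell_{g+1}$. We say that these have generation $g$. The central boxes form $\mathcal U_{g+1}$. Let $U_g=\bigcup\mathcal U_g$, so that $|U_g|=5^{-ng}$ for $g\le K$, and let $U_{K+1}=\emptyset$. Put $W=5^{ng}$ on $U_g\setminus U_{g+1}$, and $W=1$ off $U_0$.

For every cube $I$,
\begin{equation}\label{eq:A1}
\av W_I\lesssim K\inf_IW .
\end{equation}
Indeed, suppose that the infimum is $5^{ng}$, so that $I\not\subset U_{g+1}$. A cube $Q\in\mathcal U_{g+2}$ meeting $I$ is a central box, so it is smaller than $I$ and lies in $3I$. It satisfies $W(Q)\lesssim K5^{ng}|Q|$. Off these cubes, $W\le5^{n(g+1)}$ on $I$.

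Assign to the indices $i\in\mathcal I$ distinct noncentral positions in a cell, and call the boxes in these positions $i$-boxes. Note that $W$ is constant on each of them. Let $\varrho=M_*^{-3}$. On an $i$-box with center $z$ and side $\ell$, put
\[
V_i(x)=\max\Big\{1,\ \frac{\max\{|x-z|/\ell,\ \varrho^2\}^{-n}}{\log(1/\varrho)}\Big\},
\]
and let $V_i=1$ elsewhere. Call $B(z,\varrho\ell)$ the \emph{core} of the box. A direct computation shows the following.
\begin{itemize}
\item The integrals of $V_i$ over the box and over its core are both comparable to $\ell^n$.
\item In the box, $V_i=1$ where $|x-z|\ge\ell/4$.
\item For cubes $I$ inside the box, $\av{V_i}_I\lesssim\log M_*\,\inf_IV_i$.
\end{itemize}
Let $V_u=\prod_{i\in\mathcal I}V_i^{-b_i/b_u}\le1$, and let $V_i=1$ for the remaining indices. Let $\gamma_i=1$ on $\mathcal I'$. Off $\mathcal I'$, let $\gamma_i$ be the negative constant for which $\sum\gamma_ib_i=0$. The weights
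\[
\sigma_i=W^{\gamma_i}V_i
\]
satisfy $\prod\sigma_i^{b_i}=1$, and so they define $\vec w$.

If $I$ lies in an $i$-box, then $\prod_l\av{\sigma_l}_I^{b_l}\le(\av{V_i}_I/\inf_IV_i)^{b_i}\lesssim(\log M_*)^{b_i}$. Suppose that $I$ lies in no such box. Then every box in which $I$ meets a set $\{V_i>1\}$ is contained in $9I$. Hence $\av{V_i}_I\lesssim1$ and $\av{WV_i}_I\lesssim\av W_{9I}$ for all $i$. By \eqref{eq:A1}, $\av{\sigma_i}_I\lesssim K\inf_IW$ for $i\in\mathcal I'$, while $\av{\sigma_i}_I\lesssim(\inf_IW)^{\gamma_i}$ for the other $i$. This proves \eqref{eq:ext}.

\emph{The kernel.} Fix $i_0\in\mathcal I$ and put
\[
Z(\vec y)=(x_i-x_{i_0})_{i\in\mathcal I\setminus\{i_0\}}\in\bbR^d,\qquad d=n(|\mathcal I|-1)\ge2.
\]
This is a surjective linear function of $\vec y=(x_0-x_i)_{i\ge1}$. Call $\vec x$ \emph{aligned} if $x_i$ lies in an $i$-core for each $i\in\mathcal I$. In setting (A) we also require these cores to have the same generation $g$ and to lie in the same cube of $\mathcal U_g$.

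Differences of the centers belong to $\ell_{g+1}\bbZ^n$ in (A), and to $\frac12\ell_K\bbZ^n$ in (B). So for aligned $\vec x$, the direction of $Z(\vec y)$ is within $O(\varrho)$ of that of a nonzero integer vector of length $O(M_*)$. Therefore $\vec y/|\vec y|$ lies in a fixed compact subset of $S^{mn-1}$ of measure
\[
O(M_*^d\varrho^{d-1})=O(M_*^{3-2d})=O(M_*^{-1}).
\]
Choose a smooth $0\le\Omega_+\le1$ which equals $1$ on this set and has mean $O(M_*^{-1})$. Let $\Omega$ be $\Omega_+$ minus its mean, and let $T_+$ be the positive operator with angular part $\Omega_+$.

\emph{The functions.} For $i\in\mathcal I$, let $Y_i$ be the union of the $i$-cores. For the other $i$, let $Y_i$ be the part of $U_0\setminus U_K$ where all $V_l$ equal $1$. For every $i$ and every cell $\mathcal C$ of generation $g$,
\begin{equation}\label{eq:cell}
\int_{Y_i\cap\mathcal C\setminus U_{g+1}}V_i\approx|\mathcal C|.
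\end{equation}
For $i\ge1$ put $f_i=W^{a_i+\gamma_ib_i}V_i1_{Y_i}$. Then $f_i^{p_i}w_i=WV_i1_{Y_i}$, so
\[
\prod_{i\ge1}\|f_i\|_{L^{p_i}(w_i)}\approx K^{1/p}.
\]
If $x_i\in Y_i$ for all $i$, two of these points lie in different cores, and so $\ell_K\lesssim|\vec y|\lesssim1$. Only $O(NK)$ dyadic scales occur, and therefore
\begin{equation}\label{eq:mean}
T_\Omega(\vec f)\ge T_+(\vec f)-CM_*^{-1}NK\,\mathcal M(\vec f)\qquad\text{on }Y_0.
\end{equation}

Let $g<K/2$, and let $\mathcal C$ be a cell of generation $g$. By \eqref{eq:cell},
\[
\int_{\mathcal C\setminus U_{g+1}}f_i\gtrsim5^{ng(a_i+\gamma_ib_i)}|\mathcal C|\quad(i\notin\mathcal I'),\qquad\int_{\mathcal C}f_i\gtrsim K5^{ng}|\mathcal C|\quad(i\in\mathcal I').
\]
Let $x_0\in Y_0\cap Q$ with $Q\in\mathcal U_g$; if $0\notin\mathcal I'$, assume also that $x_0\notin U_{g+1}$. Restrict $x_1,\dots,x_m$ to the sets of integration just displayed, with $\mathcal C$ running over the cells of $Q$. All the resulting $\vec x$ are aligned. For $C\le l\le N-C$, there are about $2^{ln}$ cells of $Q$ whose centers are at distance between $2^l\ell_{g+1}$ and $2^{l+1}\ell_{g+1}$ from $x_0$. Place $x_1,\dots,x_m$ in these cells and sum over $l$. Since $\sum_{i\ge1}(a_i+\gamma_ib_i)=(1-\gamma_0)/p$, generation $g$ contributes to $T_+(\vec f)(x_0)$ at least
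\[
cNK^{|\mathcal I'\setminus\{0\}|}\,5^{ng(1-\gamma_0)/p}.
\]

If $0\notin\mathcal I'$, this gives $T_+(\vec f)^p\sigma_0\gtrsim(NK^{|\mathcal I'|})^pWV_0$ on $Y_0\setminus U_{\lceil K/2\rceil}$. The integral of $WV_0$ over this set is comparable to $K$.

If $0\in\mathcal I'$, then $\mathcal I'=\{0\}$ and $\gamma_0=1$. Different generations now use disjoint sets of $(x_1,\dots,x_m)$, so their contributions add. Thus $T_+(\vec f)\gtrsim NK$ on $Y_0\cap U_{\lceil K/2\rceil}$, a set of $\sigma_0$-measure comparable to $K$.

In both cases \eqref{eq:mean} and Proposition~\ref{pr:LMS} give \eqref{eq:exT}, and in the second case they give it for the weak type norm.
\end{proof}

For large $\tau$, use setting (A) with
\[
K=\lfloor c\,\tau^{1/(pb_u)}\rfloor,\qquad N=\Big\lfloor c\min_{i\in\mathcal I}\tau^{1/(pb_i)}\Big\rfloor .
\]
If $c$ is small, then $[\vec w]_{A_{\vec P}}\le\tau$ by \eqref{eq:ext}. Since $M_*=2^N$, the negative term in \eqref{eq:exT} is negligible, and
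\begin{equation}\label{eq:lower}
\mathcal N(\tau)\gtrsim\tau^{(1/b_u+\min_{i\in\mathcal I}1/b_i)/p}.
\end{equation}
For bounded $\tau$ this is trivial. Choose $u$ with $1/b_u=q_1$, and let $\mathcal I$ carry the next largest exponents. Then the power in \eqref{eq:lower} is $(q_1+q_3)/p$ for $n\ge2$, and $(q_1+q_4)/p$ for $n=1$, $m\ge3$. This proves the assertions about $\mathcal N$.

Finally, on the Banach space of continuous $\Omega$ of mean zero, consider the seminorms
\[
\Omega\mapsto t^{-q_1-q_3}\log(2t)\,\|T_\Omega\|,\qquad\vec w\in A_{\vec P}.
\]
Each is continuous by \eqref{eq:main}, and by the examples they are not uniformly bounded. The uniform boundedness principle gives one $\Omega$ at which they are unbounded. No smaller power works for this $\Omega$, and Theorem~\ref{thm:main} is proved.

\section{Proofs of Theorems~\ref{thm:weak} and \ref{thm:rest}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
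Use setting (A) with $u=0$, and let $\mathcal I$ carry the two largest of $p_1',\dots,p_m'$. By the last assertion of Lemma~\ref{lm:ex}, \eqref{eq:lower} holds for $\mathcal N_{\rm weak}$, with power $(p+q_*)/p$. In both cases listed in the theorem we have $p>1$ and $p+q_*=q_1+q_3$. So \eqref{eq:main} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
We have $1/q_2<1/h\le1/q_3$. So every $y$ slightly below $1/h$ satisfies \eqref{eq:y}, and \eqref{eq:extra} gives the upper bound. The lower bound with $q_1+q_3$ is \eqref{eq:lower}.

If $p$ were greater than $1$, we would have $1/q_1+1/q_2>1>1/q_3$. Hence $p\le1$, and the index $0$ is minor. Use setting (B), with $\mathcal I$ the set of leading indices and
\[
K=\lfloor c\,\tau^{h/p}\rfloor,\qquad N=\lfloor c\,\tau^{(q_2-h)/p}\rfloor .
\]
Then $\sum_{i\in\mathcal I}b_i=1/h$ and $\log M_*\approx KN\le c^2\tau^{q_2/p}$. So \eqref{eq:ext} gives $[\vec w]_{A_{\vec P}}\le\tau$ if $c$ is small. For large $\tau$, \eqref{eq:exT} yields
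\[
\mathcal N(\tau)\gtrsim NK^2\approx\tau^{(q_2+h)/p}.\qedhere
\]
\end{proof}

\end{document}
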